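\documentclass[12pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short proof of M\"obius orthogonality]{A Short Proof of M\"obius Orthogonality for the Zeckendorf Sum-of-Digits Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drmota, M\"ullner and Spiegelhofer proved that $(-1)^{s_\varphi(n)}$, where $s_\varphi$ is the Zeckendorf sum-of-digits function, does not correlate with any bounded multiplicative function. We give a short, elementary and self-contained proof. In place of quasi-additivity and generating functions, it uses an induction on the length of the interval of summation.
\end{abstract}

\maketitle

\section{Introduction}

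According to a conjecture of Sarnak~\cite{Sarnak}, every sequence $x(n)$ observed in a topological dynamical system of entropy zero should satisfy
\[
\sum_{n<N}\mu(n)x(n)=o(N)\qquad(N\to\infty),
\]
where $\mu$ is the M\"obius function. M\"ullner~\cite{Muellner} confirmed this for automatic sequences, which come from substitutions of constant length. A basic example coming from a substitution of non-constant length is
\[
x(n)=(-1)^{s_\varphi(n)},
\]
where $s_\varphi(n)$ counts the summands when $n$ is written as a sum of distinct non-consecutive Fibonacci numbers. The aim of this note is to simplify the proof of the following result of Drmota, M\"ullner and Spiegelhofer~\cite{DMS}.

\begin{theorem}\label{Thmain}
For every bounded multiplicative function $m\colon\{1,2,\ldots\}\to\mathbb C$,
\[
\sum_{1\le n<N}(-1)^{s_\varphi(n)}m(n)=o(N)\qquad(N\to\infty).
\]
\end{theorem}

As in~\cite{DMS}, we start from the criterion of K\'atai~\cite{Katai} and Bourgain, Sarnak and Ziegler~\cite{BSZ}. It reduces the theorem to the estimate
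\begin{equation}\label{eqcorr}
\sum_{n<N}x(pn)x(qn)=o(N)\qquad\text{for all primes }p<q.
\end{equation}
Estimates of this type for integer bases can be found in~\cite{DT,Konieczny}. The proof of~\eqref{eqcorr} in~\cite{DMS} adapts a method of Kropf and Wagner~\cite{KW}. It shows that $s_\varphi(pn)+s_\varphi(qn)$ is quasi-additive, factors expansions into indecomposable blocks, and constructs blocks of both parities. It then studies the singularities of a family of generating functions, and finally passes from ranges between Fibonacci numbers to arbitrary~$N$. The same authors later proved a prime number theorem for $s_\varphi$ by a much longer argument involving Gowers norms~\cite{DMSprimes}.

We avoid these steps by means of one observation: \emph{every long interval contains a subinterval of comparable length on which the sum of $x(pn)x(qn)$ is at most zero.} For an upper bound we may discard this subinterval and repeat the argument on the two remaining pieces. Only $O(N^\theta)$ terms survive, for some $\theta<1$. The lower bound follows in the same way.

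\begin{remark}
The carry $F_k+F_{k+1}=F_{k+2}$ is the source of cancellation both here and in~\cite[Section~2]{DMS}. The idea of prescribing $n\varphi$ modulo $1$ so that this carry occurs in $qn$ but not in $pn$ is taken from there. Repeatedly removing a fixed proportion of an interval is familiar from porous sets and from ergodic theorems for linearly repetitive structures~\cite{DL,LP}. Our contribution is Lemma~\ref{Lesign}, which connects the two ideas.
\end{remark}

Section~\ref{sec2} contains proofs of two standard facts about the multiples of the golden mean. The observation above is proved in Section~\ref{sec3}, and Theorem~\ref{Thmain} is deduced in Section~\ref{sec4}.

\section{The Zeckendorf Sum-of-digits Function}\label{sec2}

Let $\varphi=(1+\sqrt5)/2$, and index the Fibonacci numbers so that $F_1=F_2=1$. Induction gives, for $k\ge1$,
\begin{equation}\label{eqfib}
F_{k+1}-\varphi F_k=(-\varphi)^{-k},\qquad \varphi^{k-2}\le F_k\le\varphi^{k-1},\qquad \gcd(F_k,F_{k+1})=1.
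\end{equation}
Zeckendorf's theorem~\cite{Zeckendorf} states that each integer $n\ge0$ is, in exactly one way, a sum of numbers $F_i$ with $i\ge2$ whose indices differ pairwise by at least $2$. The largest summand is $F_k$ when $F_k\le n<F_{k+1}$, and $s_\varphi(n)$ is the number of summands. For $k\ge2$ it follows that
\begin{equation}\label{eqcarry}
x(v+F_{k+1})=
\begin{cases}
-x(v)&\text{if }0\le v<F_k,\\
\phantom{-}x(v)&\text{if }F_k\le v<F_{k+1}.
\end{cases}
\end{equation}
Indeed, in the first case $F_{k+1}$ is a new summand, while in the second case the largest summand $F_k$ turns into $F_{k+2}$.

We write $\norm t$ for the distance from $t$ to the nearest integer. The first lemma is a weak form of the well-known description of the lowest digits of $h$ in terms of $h\varphi$ modulo $1$ (compare~\cite{Berthe} and~\cite[Section~2]{DMS}).

\begin{lemma}\label{Leadd}
Let $h\ge0$ and $k\ge2$ be integers with $\norm{h\varphi}\le\varphi^{-k-1}$. Then
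\[
x(h+u)=x(h)x(u)\qquad\text{for }0\le u<F_k.
\]
\end{lemma}

\begin{proof}
We may assume that $h>0$. Let $h=\sum_{i\in D}F_i$ be its Zeckendorf expansion and put $j=\min D$. By~\eqref{eqfib}, $-h\varphi$ is congruent modulo $1$ to $t=\sum_{i\in D}(-\varphi)^{-i}$. The terms whose sign differs from that of $(-\varphi)^{-j}$ have indices among $j+3,j+5,\ldots$, so
\[
|t|>\varphi^{-j}-\varphi^{-j-3}-\varphi^{-j-5}-\cdots=\varphi^{-j-1}.
\]
Also $|t|<\varphi^{-2}+\varphi^{-4}+\cdots=1-\varphi^{-2}$. Hence $\norm{h\varphi}>\varphi^{-j-1}$, which forces $j\ge k+1$. All summands of $u$ have index at most $k-1$. Thus the expansions of $h$ and $u$ together form the expansion of $h+u$.
\end{proof}

\begin{lemma}\label{Ledense}
Let $t$ be real. Among any $L\ge1$ consecutive integers there is an integer $b$ with $\norm{b\varphi-t}\le4/L$.
\end{lemma}

\begin{proof}
After changing $t$, we may assume that the integers are $0,\ldots,L-1$. Choose $k$ with $F_k\le L\le2F_k$. Since $F_k$ and $F_{k+1}$ are coprime, some $0\le b<F_k$ satisfies $\norm{bF_{k+1}/F_k-t}\le1/F_k$. By~\eqref{eqfib} we have $|b\varphi-bF_{k+1}/F_k|\le\varphi^{-k}\le1/F_k$. Therefore $\norm{b\varphi-t}\le2/F_k\le4/L$.
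\end{proof}

\section{Sums of Opposite Signs}\label{sec3}

Fix integers $1\le p<q$. In this section, implied constants may depend on $p$ and~$q$. By an \emph{interval} we mean a finite set $I$ of consecutive nonnegative integers. We denote its cardinality by $|I|$ and put
\[
S(I)=\sum_{n\in I}x(pn)x(qn).
\]

\begin{lemma}\label{Lesign}
There are constants $0<\delta<1$ and $C\ge1$, depending only on $p$ and~$q$, such that every interval $I$ with $|I|\ge C$ contains intervals $J$ and $J'$ with
\[
|J|,\,|J'|\ge\delta|I|\qquad\text{and}\qquad S(J)\le0\le S(J').
\]
\end{lemma}

\begin{proof}
Let $|I|$ be large, put $L=\lfloor|I|/3\rfloor$, and let $k$ be the largest integer with $4pq\,\varphi^{k+4}\le L$. Then $k\ge2$ and $|I|\ll F_k<F_{k+1}\le L$. Consider the intervals
\[
A=\{n\ge0: qn<F_k\},\qquad B=\{n\ge0: pn<F_k\le qn<F_{k+1}\}.
\]
Since $p<q$ and $F_{k+1}\ge\frac32F_k$, we have $|A|,|B|\gg F_k\gg|I|$.

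By~\eqref{eqcarry}, passing from $c=0$ to $c=F_{k+1}$ multiplies the first of the sums
\begin{equation}\label{eqtwo}
\sum_{n\in A}x(pn)x(qn+c),\qquad\sum_{n\in B}x(pn)x(qn+c)
\end{equation}
by $-1$ and leaves the second unchanged. We can therefore fix $c\in\{0,F_{k+1}\}$ such that their product is at most zero. It remains to find these two sums inside $I$, up to a common sign.

By~\eqref{eqfib} we have $c\varphi\equiv\gamma\pmod 1$ for some $\gamma$ with $|\gamma|\le\varphi^{-k-1}$. Lemma~\ref{Ledense} provides an integer $b$ with $L\le b-\min I<2L$ and
\[
\Bigl\lVert b\varphi-\frac\gamma q\Bigr\rVert\le\frac4L\le\frac{\varphi^{-k-4}}{pq}.
\]
Multiplying by $p$ and by $q$, and using $p+1\le q$, we get
\[
\norm{pb\varphi}\le\frac pq\,\varphi^{-k-1}+\frac1q\,\varphi^{-k-4}\le\varphi^{-k-1},
\qquad
\norm{(qb-c)\varphi}\le\varphi^{-k-4}.
\]
Here $qb-c\ge0$, because $b\ge L\ge F_{k+1}$.

Let $n\in A\cup B$. Then $pn<F_k$ and $qn+c<2F_{k+1}\le F_{k+3}$. In particular $n<L$, so that $b+n\in I$. We apply Lemma~\ref{Leadd} to $h=pb$, and again, with $k+3$ in place of $k$, to $h=qb-c$. This gives
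\[
x\bigl(p(b+n)\bigr)\,x\bigl(q(b+n)\bigr)=x(pb)\,x(qb-c)\cdot x(pn)\,x(qn+c).
\]
Thus $S(b+A)$ and $S(b+B)$ are the two sums~\eqref{eqtwo}, both multiplied by $x(pb)x(qb-c)=\pm1$. Their product is at most zero, so we may take $J$ and $J'$ to be $b+A$ and $b+B$ in a suitable order.
\end{proof}

\section{Proof of Theorem~\ref{Thmain}}\label{sec4}

We first prove~\eqref{eqcorr}, with a power saving that is uniform in the position of the interval.

\begin{lemma}\label{Lecorr}
Let $1\le p<q$ be integers and let $C$ be as in Lemma~\ref{Lesign}. There is $0<\theta<1$ such that $|S(I)|\le C|I|^\theta$ for every interval $I$.
\end{lemma}

\begin{proof}
Choose $0<\theta<1$ so close to $1$ that $2^{1-\theta}(1-\delta)^\theta\le1$. We use induction on~$|I|$. The claim is trivial for $|I|<C$. Otherwise, remove from $I$ the interval $J$ given by Lemma~\ref{Lesign}. This leaves two intervals $I_1$ and $I_2$, possibly empty, with $|I_1|+|I_2|\le(1-\delta)|I|$. From $S(J)\le0$, the induction hypothesis and concavity we obtain
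\[
S(I)\le S(I_1)+S(I_2)\le C\bigl(|I_1|^\theta+|I_2|^\theta\bigr)
\le2C\Bigl(\frac{(1-\delta)|I|}2\Bigr)^{\theta}\le C|I|^\theta.
\]
Removing $J'$ instead gives the same bound for $-S(I)$.
\end{proof}

Theorem~\ref{Thmain} now follows from K\'atai's criterion~\cite{Katai}, applied to $y=x$. The criterion is often stated only for $|m|\le1$, so we include the usual proof, which works for every bounded $m$.

\begin{lemma}[K\'atai]\label{LeKatai}
Let $y(n)$ be complex numbers with $|y(n)|\le1$ such that $\sum_{n<N}\overline{y(pn)}\,y(qn)=o(N)$ for all primes $p<q$. Then $\sum_{n<N}y(n)m(n)=o(N)$ for every bounded multiplicative function $m$.
\end{lemma}

\begin{proof}
Here $n$ runs over positive integers, and implied constants depend only on $\sup|m|$. Fix a finite set $P$ of primes with $E=\sum_{p\in P}1/p\ge1$, and let $\omega(n)$ be the number of $p\in P$ dividing $n$. By the Chinese remainder theorem, the periodic function $(\omega(n)-E)^2$ has mean value $\sum_{p\in P}\frac1p(1-\frac1p)<E$. For large $N$, the Cauchy--Schwarz inequality thus gives $\sum_{n<N}|\omega(n)-E|\le N\sqrt E$, whence
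\[
E\sum_{n<N}y(n)m(n)=\sum_{p\in P}\sum_{n<N/p}y(pn)m(pn)+O\bigl(N\sqrt E\bigr).
\]
Replacing $m(pn)$ by $m(p)m(n)$ affects only the terms with $p\mid n$, and costs $O\bigl(N\sum_pp^{-2}\bigr)=O(N)$. By Cauchy--Schwarz again, the new double sum satisfies
\[
\Biggl|\sum_{n<N}m(n)\sum_{\substack{p\in P\\ pn<N}}m(p)y(pn)\Biggr|^2
\ll N\sum_{p,q\in P}\Biggl|\sum_{n<N/\max(p,q)}\overline{y(pn)}\,y(qn)\Biggr|.
\]
On the right, the terms with $p=q$ contribute at most $N^2E$, and the others contribute $o(N^2)$. Consequently
\[
\limsup_{N\to\infty}\frac1N\Biggl|\sum_{n<N}y(n)m(n)\Biggr|\ll E^{-1/2}.
\]
Since $\sum_p1/p$ diverges, $E$ can be made arbitrarily large.
\end{proof}

\section{Possible extensions}

The extension to $s_\varphi$ modulo an arbitrary integer, anticipated in~\cite[Section~5]{DMS}, needs only a small change. Let $x(n)=e^{i\alpha s_\varphi(n)}$ with $0<|\alpha|\le\pi$, and replace $x(pn)$ by $\overline{x(pn)}$ in $S(I)$ and in~\eqref{eqtwo}. Changing $c$ now rotates the first sum in~\eqref{eqtwo} by $\alpha$ and fixes the second. So, for one choice of $c$, either one of the sums vanishes or they form an angle of at least $|\alpha|/2$. If $S(I)\ne0$, there is thus $J\in\{b+A,b+B\}$ such that $S(J)$ vanishes or forms an angle of at least $|\alpha|/4$ with $S(I)$. Projecting onto the direction of $S(I)$ gives
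\[
|S(I)|\le|S(I_1)|+|S(I_2)|+\rho\,|S(J)|,\qquad\rho=\cos(\alpha/4)<1.
\]
By H\"older's inequality,
\[
|I_1|^\theta+|I_2|^\theta+\rho|J|^\theta\le3^{1-\theta}\bigl(1-(1-\rho)\delta\bigr)^\theta|I|^\theta,
\]
so the induction in Lemma~\ref{Lecorr} goes through for $\theta$ close to $1$. Hence Theorem~\ref{Thmain} also holds for $e^{i\alpha s_\varphi(n)}$.

It is natural to try the same argument for other Ostrowski expansions. The analogue of Lemma~\ref{Ledense} requires bounded partial quotients, so the general case would need a further idea.

\begin{thebibliography}{99}

\bibitem{Berthe}
V.~Berth\'e, \emph{Autour du syst\`eme de num\'eration d'Ostrowski}, Bull. Belg. Math. Soc. Simon Stevin \textbf{8} (2001), 209--239.

\bibitem{BSZ}
J.~Bourgain, P.~Sarnak and T.~Ziegler, \emph{Disjointness of Moebius from horocycle flows}, in: From Fourier Analysis and Number Theory to Radon Transforms and Geometry, Springer, New York, 2013, 67--83.

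\bibitem{DL}
D.~Damanik and D.~Lenz, \emph{Linear repetitivity, I. Uniform subadditive ergodic theorems and applications}, Discrete Comput. Geom. \textbf{26} (2001), 411--428.

\bibitem{DT}
C.~Dartyge and G.~Tenenbaum, \emph{Sommes des chiffres de multiples d'entiers}, Ann. Inst. Fourier \textbf{55} (2005), 2423--2474.

\bibitem{DMS}
M.~Drmota, C.~M\"ullner and L.~Spiegelhofer, \emph{M\"obius orthogonality for the Zeckendorf sum-of-digits function}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3679--3691; arXiv:1706.09680.

\bibitem{DMSprimes}
M.~Drmota, C.~M\"ullner and L.~Spiegelhofer, \emph{Primes as sums of Fibonacci numbers}, Mem. Amer. Math. Soc. \textbf{305} (2025), no.~1537; arXiv:2109.04068.

\bibitem{Katai}
I.~K\'atai, \emph{A remark on a theorem of H.~Daboussi}, Acta Math. Hungar. \textbf{47} (1986), 223--225.

\bibitem{Konieczny}
J.~Konieczny, \emph{M\"obius orthogonality for $q$-semimultiplicative sequences}, Monatsh. Math. \textbf{192} (2020), 853--882; arXiv:1808.06196.

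\bibitem{KW}
S.~Kropf and S.~Wagner, \emph{On $q$-quasiadditive and $q$-quasimultiplicative functions}, Electron. J. Combin. \textbf{24} (2017), Paper 1.60.

\bibitem{LP}
J.~C.~Lagarias and P.~A.~B.~Pleasants, \emph{Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 831--867.

\bibitem{Muellner}
C.~M\"ullner, \emph{Automatic sequences fulfill the Sarnak conjecture}, Duke Math. J. \textbf{166} (2017), 3219--3290.

\bibitem{Sarnak}
P.~Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study, 2011.

\bibitem{Zeckendorf}
E.~Zeckendorf, \emph{Repr\'esentation des nombres naturels par une somme de nombres de Fibonacci ou de nombres de Lucas}, Bull. Soc. Roy. Sci. Li\`ege \textbf{41} (1972), 179--182.

\end{thebibliography}

\end{document}
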